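\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Slowdown on the exclusion process]{Slowdown and backtracking for the random walk on the exclusion process and on a Poisson cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a walk on $\Z$ that drifts to the right on the particles of a symmetric exclusion process, or of a Poisson cloud of random walks, and to the left on empty sites. Above a critical density it has a speed $v>0$. For all such densities we find the order of its large deviation probabilities. Velocities in $[0,v)$ have annealed probability $\exp(-\Theta(\sqrt n))$, and for the Poisson cloud we identify the exact rate through Brownian local time. Velocities outside $[0,v]$ are exponentially unlikely. This confirms, for the discrete-time walk, a prediction of Avena, den Hollander and Redig. We also prove that the backtracking probability decays exponentially, as suggested by Conchon-Kerjan, Kious and Rodriguez, and that every quenched deviation is exponentially unlikely. The proofs adapt the covering argument that Can, Kubota and Nakajima introduced for the frog model.
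\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a walker carried by a one-dimensional gas. The particles of the gas diffuse, are never created or destroyed, and do not feel the walker. At each step the walker looks at its current site, and its drift depends on whether a particle is there.

Since particles are conserved, a depleted region of length $r$ survives for a time of order $r^2$ and can hold the walker back for that long. This slow mixing makes the model difficult. Its typical behaviour away from one critical density is now understood \cite{HKT,CKR}, but much less is known about atypical behaviour. We determine how unlikely it is for the walker to be too slow, to be too fast, or to move against its direction of transience.

\subsection{The main results}
The environment $\eta_t(x)$ is the number of particles at $x\in\Z$ at time $t$ in one of two stationary systems of density $\rho$.
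\begin{itemize}
\item \emph{Exclusion process.} Each particle tries to jump at rate $\nu>0$ to a uniformly chosen neighbour, and succeeds if that site is empty. The variables $\eta_0(x)$ are i.i.d.\ Bernoulli with mean $\rho\in(0,1)$.
\item \emph{Poisson cloud.} The particles make independent steps $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$ at integer times. The variables $\eta_0(x)$ are i.i.d.\ Poisson with mean $\rho\in(0,\infty)$. In this case we put $\nu:=1/2$.
\end{itemize}
Fix $0<p_\circ<p_\bullet<1$. The walk $(X_n)_{n\ge0}$ starts at $0$ and makes nearest-neighbour steps. It steps to the right with probability $p_\bullet$ if $\eta_n(X_n)\geq1$, and with probability $p_\circ$ otherwise. We write $P^\eta$ for its quenched law and $\pp^\rho$ for the annealed law.

We rely on the following result of Hil\'ario, Kious and Teixeira \cite[Theorem 2.1]{HKT} and Conchon-Kerjan, Kious and Rodriguez \cite[Theorem 1.2]{CKR} (the appendix of \cite{CKR} covers the Poisson cloud). There are a non-decreasing function $v(\cdot)$ and a critical density $\rho_c$, possibly an endpoint of the range of densities, such that for $\rho\ne\rho_c$,
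\begin{equation}\label{lln}
X_n/n\to v(\rho)\quad\pp^\rho\text{-a.s.},\qquad v(\rho)>0\text{ if }\rho>\rho_c,\qquad v(\rho)<0\text{ if }\rho<\rho_c.
\end{equation}
From now on we fix $\rho>\rho_c$ and write $\pp:=\pp^\rho$ and $v:=v(\rho)$.

Two questions about the exclusion process motivate this work. Avena, den Hollander and Redig \cite[Sections 1.3 and 1.4]{AHR} showed that a continuous-time version of the walk stays near the origin at subexponential cost. They predicted that the annealed rate function, if it exists, has zero set $[0,v]$. Conchon-Kerjan, Kious and Rodriguez \cite[Theorem 1.1]{CKR} bounded the probability of crossing a distance $n$ against the direction of transience by $C\exp(-(\log n)^{3/2})$. They suggested that the true decay is exponential.

To describe the slowdown rate, let $(B_t)_{t\in\R}$ be a two-sided Brownian motion with variance $\nu$ per unit time. Let $\bW$ be its $\sigma$-finite law when $B_0$ is distributed according to Lebesgue measure. Let $\Lambda_t$ be the occupation density at $0$ of the path $(B_s)_{0\le s\le t}$. For $\alpha\ge0$ set
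\begin{equation}\label{defr}
r(\alpha):=\sup_{\lambda}\left\{\rho\int\Bigl(1-e^{-\int_0^1\lambda(t)\,\dd\Lambda_t}\Bigr)\dd\bW-\alpha\int_0^1\lambda(t)\,\dd t\right\},
\end{equation}
where $\lambda$ ranges over non-negative step functions. As the proof will show, $r(\alpha)$ is the entropy needed to keep the density of the cloud below $\alpha$ at one point for one unit of macroscopic time. Define
\[
r_*:=r(\rho_c),\qquad r^*:=\begin{cases}r_*&\text{for the Poisson cloud},\\ \sqrt{8\nu/\pi}\,\log\frac1{1-\rho}&\text{for the exclusion process}.\end{cases}
\]

\begin{theo}\label{th1}
We have $0<r_*<\infty$. For all $0\le a<b<v$,
\[
\limsup_{n\to\infty}\frac1{\sqrt n}\log\pp(X_n\le bn)\le-r_*\sqrt{1-b/v},
\]
and, if $p_\circ<1/2$,
\[
\liminf_{n\to\infty}\frac1{\sqrt n}\log\pp(an\le X_n\le bn)\ge-r^*\sqrt{1-b/v}.
\]
\end{theo}

\begin{theo}\label{th2}
For every $b>v$ there are $c,C>0$ such that for all $n$,
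\[
\text{\rm(i)}\quad\pp\Bigl(\inf_{k\ge0}X_k\le-n\Bigr)\le Ce^{-cn},\qquad\qquad\text{\rm(ii)}\quad\pp(X_n\ge bn)\le Ce^{-cn}.
\]
\end{theo}

\begin{theo}\label{th3}
For every $\delta>0$ there is $c>0$ such that, for almost every $\eta$ and all large $n$,
\[
P^\eta(|X_n-vn|\ge\delta n)\le e^{-cn}.
\]
\end{theo}

When $p_\circ<1/2$, Theorems \ref{th1} and \ref{th2} show that the velocities of subexponential annealed cost are exactly those in $[0,v]$. This answers the first question for the discrete-time walk.

For the exclusion process, exchanging particles with holes and reflecting space gives the same model with parameters $(1-\rho,1-p_\bullet,1-p_\circ)$. All three theorems therefore have mirror images below $\rho_c$. In particular, at every density below $\rho_c$ the probability of reaching $n$ before $-1$ is at most $Ce^{-cn}$. It is trivially at least $p_\circ^n$, so this answers the second question.

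We do not identify the exact slowdown constant for the exclusion process. We also do not treat the Poisson cloud below $\rho_c$, or the existence of an annealed rate function at speed $n$.

\subsection{Related works}
For a ballistic walk in a static i.i.d.\ environment on $\Z$ with drifts of both signs, slowdown has polynomial annealed probability \cite{DPZ} and stretched-exponential quenched probability \cite{GZ}. Both rate functions vanish on $[0,v]$ \cite{CGZ}. By Theorems \ref{th1} and \ref{th3}, the annealed and quenched zero sets differ once the environment diffuses.

For the Poisson cloud at high density, deviation bounds of the form $\exp(-c(\log n)^\gamma)$ with $\gamma>1$ were proved in \cite{HHSST}. For the exclusion process, \cite{HS} contains stretched-exponential estimates with a small exponent, in perturbative regimes of the jump rate. At general densities, the best bounds we know of are the superpolynomial ones of \cite{HKT,CKR}. The speed $\sqrt n$ is familiar from large deviations of the occupation time of a fixed site \cite{CG,La}. The difficulty here is that the walker chooses the sites it samples.

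Our method comes from Can, Kubota and Nakajima \cite{CKN}, who found the upper tail of the passage time in the one-dimensional frog model (see \cite{CKN2} for higher dimensions). They cover the places where time is lost by intervals of dyadic lengths. An interval of length $r$ delays the front by about $r^2$ and costs $e^{-cr}$. Hence only boundedly many intervals of length of order $\sqrt n$ matter, and on these the cost becomes a Brownian energy. We use the same accounting. Our bad regions live in space-time and are not independent, so the coverings are built differently.

Several other ingredients are borrowed. Counting bad boxes along all paths at once goes back to Kesten and Sidoravicius \cite{KS}. The pairing argument in the Appendix follows \cite{BT,CKR}, and Lemma \ref{lem:dec} is the lateral decoupling of \cite{HKT}. Lemma \ref{lem:pascal} is a form of the Pascal principle \cite{DGRS,PS}. Blocking the walker by an empty interval is the mechanism of \cite{AHR}.

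\subsection{Sketch of proof}
\leavevmode\smallskip

\noindent\textbf{Step 1: Covering of the slow blocks.} Over a time block of large fixed length, the walker usually has the speed dictated by the local density. We compare the local density with the density smoothed over distance $\sqrt{\theta n}$, one dyadic scale at a time. A discrepancy at time scale $\tau$ costs about $e^{-c\sqrt\tau}$, and about $n/\tau$ of them are needed to affect the walker. For small $\theta$ this is much more expensive than $e^{-C\sqrt n}$.

\smallskip
\noindent\textbf{Step 2: Localization.} The smoothed density differs from $\rho$ only on a spatial set of size $o(n)$. A walker with $X_n\le bn$ must spend a time $(1-b/v)n$ in this set. It can stay there only while the smoothed density is essentially at most $\rho_c$ somewhere.

\smallskip
\noindent\textbf{Step 3: Energy.} By a rearrangement inequality, the cheapest such trap is motionless and uninterrupted. This leads to \eqref{defr}. For the lower bound we build the trap by removing particles.

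\smallskip
\noindent\textbf{Step 4: Covering of a backtrack.} We split a right-to-left crossing recursively. A piece of duration $\tau$ gets weight $\sqrt\tau$. We show that a fixed fraction of the total weight must be paid, either through depleted regions with disjoint spatial projections or through unlikely events on disjoint time intervals.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects preliminary estimates. In Section \ref{sec:main} we state three propositions and deduce Theorems \ref{th1} and \ref{th3}, the latter with the help of Theorem \ref{th2}. Section \ref{sec:loc} carries out Steps 1 and 2, and Section \ref{sec:energy} carries out Step 3. Section \ref{sec:exp} proves Theorem \ref{th2}. Two technical proofs are left to the Appendix.

We use the following notation.
\begin{itemize}
\item $S$ is the path of one free particle, with law $P_x$ when started at $x$. We write $q_t(x):=P_0(S_t=x)$, $Q_tf:=q_t*f$ and $\langle f,\eta\rangle:=\sum_xf(x)\eta(x)$.
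\item $\pp_{\eta_0}$ is the joint law of the environment and the walk for a deterministic initial configuration $\eta_0$. Their history up to time $t$ is $\kF_t$.
\item Space-time points are written $(s,x)$ and have integer coordinates.
\item The constants $c,C\in(0,\infty)$ may change from line to line.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Estimates for the environment and for Brownian motion}
For $t\ge1$ we have the standard bounds
\begin{equation}\label{heat}
q_t(x)\le Ct^{-1/2}e^{-|x|/\sqrt t},\qquad P_0\Bigl(\max_{s\le t}|S_s|\ge y\Bigr)\le2e^{-c\min(y^2/t,\,y)}.
\end{equation}
We realize the exclusion process by stirring: the contents of each edge are exchanged at rate $\nu/2$. Each stirring line, followed forwards or backwards in time, is a copy of $S$. For $s\ge\tau$ define the \emph{smoothed density}
\[
m_\tau(s,x):=Q_\tau\eta_{s-\tau}(x)=\E[\eta_s(x)\mid\kF_{s-\tau}].
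\]

\begin{lem}\label{lem:env}
The following hold for both environments.
\begin{itemize}
\item[(i)] Let $f_1,\dots,f_k$ be summable functions, let $t_1,\dots,t_k\ge0$, and put $F:=\sum_if_i(S_{t_i})$. Then
\[
\log\E_{\eta_0}\exp\Bigl(\sum_i\langle f_i,\eta_{t_i}\rangle\Bigr)\le\sum_x\eta_0(x)E_x[e^F-1].
\]
Under $\pp^\rho$ the same holds with $\eta_0(x)$ replaced by $\rho$.
\item[(ii)] Let $0\le f\le1/R$ be summable, and let $Y:=\langle f,\eta_t\rangle$ have mean $\mu$ under $\pp_{\eta_0}$ or $\pp^\rho$. For $K>0$ and $\e\in(0,1]$, the event $\{Y\le(\mu\wedge K)-\e\}$ has probability at most $e^{-c\e^2R}$, where $c=c(K)$. If $\mu\le K$, so does $\{Y\ge\mu+\e\}$.
\item[(iii)] Consider finitely many points $(s_i,x_i)$, lags $\tau_i\le s_i$ and weights $u_i>0$. Put $t_{ij}:=\tau_i+\tau_j+|(s_i-\tau_i)-(s_j-\tau_j)|$. Then
\[
\pp\bigl(m_{\tau_i}(s_i,x_i)\le\rho-\e\ \ \forall i\bigr)\le\exp\left(-\frac{\e^2(\sum_iu_i)^2}{2\rho\sum_{i,j}u_iu_jq_{t_{ij}}(x_i-x_j)}\right).
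\]
\end{itemize}
\end{lem}

\begin{proof}
For a positive function $z$ with $\log z$ summable,
\[
\E_{\eta_0}\prod_xz(x)^{\eta_t(x)}\le\prod_x(Q_tz(x))^{\eta_0(x)}.
\]
For the Poisson cloud this is an identity. For the exclusion process it follows from Liggett's comparison inequality \cite[Proposition VIII.1.7]{Li}. That inequality says that a bounded symmetric positive definite function of finitely many exclusion particles has expectation at most that for independent particles. We apply it to $\prod_iz(x_i)$ and pass to the limit in the number of particles. Iterating with the Markov property bounds the expectation in (i) by $\prod_x(E_xe^F)^{\eta_0(x)}$. Part (i) follows from $1+y\le e^y$, after averaging over $\eta_0$ in the case of $\pp^\rho$.

By (i) and convexity, $\log\E e^{\lambda RY}\le R\mu(e^\lambda-1)$ for all $\lambda\in\R$. Chernoff's bound gives (ii).

For (iii), apply (i) with $f_i=-\lambda u_iq_{\tau_i}(\cdot-x_i)$ and $t_i=s_i-\tau_i$, where $\lambda>0$. Since $e^{-y}-1\le-y+y^2/2$ for $y\geq0$, the logarithm of the probability is at most
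\[
-\lambda\e\sum_iu_i+\frac{\rho\lambda^2}2\sum_{i,j}u_iu_jq_{t_{ij}}(x_i-x_j).
\]
It remains to optimize over $\lambda$.
\end{proof}

\begin{lem}\label{lem:r}
The function $r$ is continuous on $[0,\infty)$ and positive on $[0,\rho)$, and $r(0)=\rho\sqrt{8\nu/\pi}$. If the time interval $[0,1]$ in \eqref{defr} is replaced by $[0,\xi]$, the supremum becomes $r(\alpha)\sqrt\xi$.
\end{lem}

\begin{proof}
The last claim is Brownian scaling. Letting $\lambda\to\infty$ gives $r(0)=\rho\bW(\Lambda_1>0)$, which is $\rho$ times the mean range of $B$ on $[0,1]$. Since $\int\Lambda_1\,\dd\bW=1$, a small constant $\lambda$ shows that $r(\alpha)>0$ for $\alpha<\rho$. Finally, $r$ is finite, non-increasing, convex and lower semicontinuous, hence continuous.
\end{proof}

\begin{lem}\label{lem:pascal}
Let $h_1,\dots,h_k:\R\to[0,1]$ be even and non-decreasing on $[0,\infty)$, with each $1-h_i$ integrable. For $\beta>0$, the quantity $\int(1-\prod_ih_i(B_{i\beta}-z_i))\,\dd\bW$ is minimal at $z_1=\dots=z_k=0$.
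\end{lem}

\begin{proof}
For integrable $\psi,\psi':\R\to[0,1]$, write $\psi\succeq\psi'$ if $\int_{A^c}\psi\ge\int_{(A^*)^c}\psi'$ for every bounded, possibly empty, interval $A$. Here $A^*$ is the centred translate of $A$. Gaussian convolution $G$ preserves this relation, because $G\1_{A^c}$ is a mixture of indicators of complements of intervals concentric with $A$. For a bounded interval $I$,
\[
\int_{A^c}(\1_I+\1_{I^c}\psi)\ge\max\Bigl\{\int_{A^c}\psi,\ |I|-|A|+\int_{I^c}\psi\Bigr\},
\]
with equality when $A$ and $I$ are concentric. Each $h_i$ is a mixture of functions $\1_{I^c}$ with $I$ centred. Hence $\psi\succeq\psi'$ implies
\[
1-h_i(\cdot-z_i)(1-G\psi)\succeq1-h_i(1-G\psi').
\]
Start from $\psi=\psi'=0$, iterate over $i=k,\dots,1$, and take $A=\varnothing$.
\end{proof}

\subsection{Prior estimates for the walk}
We construct walks from all space-time points at once. Let $U_{s,x}$ be i.i.d.\ uniform on $[0,1]$. A walk at $(s,x)$ steps to the right if $U_{s,x}$ is at most $p_\bullet$ or $p_\circ$, according to whether $x$ is occupied at time $s$. Walks with the same parity of $s+x$ keep their order. This remains true if the one on the right runs in a larger environment.

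We say that a walk \emph{crosses} an interval if it goes from one endpoint to the other without leaving the interval.

\begin{lem}\label{lem:dec}
Let $1\le\sqrt t\le g\le t$. Let $F$ and $F'$ be functions of the variables $(\eta_s(x),U_{s,x})_{s\le t}$ with $x\le0$ and with $x\ge g$ respectively, both bounded by $1$. Then $|\mathrm{Cov}(F,F')|\le Ct^2e^{-cg^2/t}$ under $\pp^\rho$, locally uniformly in $\rho$.
\end{lem}

\begin{proof}
For the exclusion process, suppress the stirring across one edge next to $g/2$. For the Poisson cloud, compute $F$ from the particles starting to the left of $g/2$, and $F'$ from the others. The modified functions are independent. They agree with the original ones unless a particle or a backward stirring line joins the vicinity of $g/2$ to a point $(s,x)$ with $s\le t$ and $x\notin(0,g)$. By \eqref{heat} this has probability at most $Ct^2e^{-cg^2/t}$.
\end{proof}

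The next lemma transfers \eqref{lln} to deterministic initial configurations. It is proved in the Appendix.

\begin{lem}\label{lem:local}
Let $\alpha\ne\rho_c$ be a density, let $\e>0$, and put $L=\ell^4$ for an integer $\ell$. As $\ell\to\infty$, uniformly in $\eta_0$:
\begin{itemize}
\item[(i)] if $Q_{\ell^2}\eta_0\ge\alpha+\e$ on $[-5L,5L]$, then $\pp_{\eta_0}(X_L\le(v(\alpha)-\e)L)=o(1)$;
\item[(ii)] if $Q_{\ell^2}\eta_0\le\alpha-\e$ on $[-5L,5L]$, then $\pp_{\eta_0}(X_L\ge(v(\alpha)+\e)L)=o(1)$.
\end{itemize}
\end{lem}

\section{Slowdown of the walk: Proof of Theorems \ref{th1} and \ref{th3}}\label{sec:main}

Let $\ell$ be a power of two and let $\theta\in(0,1)$. Put $L:=\ell^4$ and $\tau_n:=\lfloor\theta n\rfloor$. The \emph{blocks} are the time intervals $[kL,(k+1)L]\subset[0,n]$, and $\Delta_k:=X_{(k+1)L}-X_{kL}$. The \emph{test points} of block $k$ are the points $(kL+\ell^2,x)$ with $|x-X_{kL}|\le5L$.

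Block $k$ is called \emph{$(\alpha,\e)$-irregular} if $kL<\tau_n$, or if $\Delta_k<(v(\alpha)-\e)L$ although $m_{\tau_n}\ge\alpha+2\e$ at all its test points. The first proposition is Step 1.

\begin{prop}\label{prop:cover}
Let $\alpha>\rho_c$ be a density, $\e\in(0,1)$ and $A>0$. If $\ell$ is large enough and $\theta$ is small enough, there are $c,n_0>0$ and events $G_n$, depending only on the environment, such that for all $n\ge n_0$ and all $\eta_0$,
\begin{gather*}
\pp_{\eta_0}(G_n^c)\le e^{-A\sqrt n},\\
\pp_{\eta_0}\bigl(G_n\cap\{\text{more than $\e n/L$ blocks are $(\alpha,\e)$-irregular}\}\bigr)\le e^{-cn}.
\end{gather*}
\end{prop}

Suppose that at most $\e n/L$ blocks are irregular, and that $m_{\tau_n}\ge\alpha+2\e$ at the test points of all other blocks. Summing the increments gives, for large $n$,
\begin{equation}\label{sum}
X_n\ge(v(\alpha)-3\e)n-2L>(v(\alpha)-4\e)n.
\end{equation}

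\begin{cor}\label{cor}
Let $\rho_c<\rho_1<\rho$. There are $a_0,\theta,L,n_0>0$ such that:
\begin{itemize}
\item[(i)] for all $n\ge n_0$ and all $\eta_0$,
\[
\pp_{\eta_0}\left(\begin{array}{c}X_n\le a_0n,\text{ and }m_{\tau_n}(s,x)\ge\rho_1\text{ whenever}\\ \tau_n\le s\le n\text{ and }|x-X_s|\le6L\end{array}\right)\le e^{-\sqrt n};
\]
\item[(ii)] $\pp(X_n\le a_0n)\le Ce^{-c\sqrt n}$ for all $n$.
\end{itemize}
Moreover, $v(\cdot)$ is continuous at $\rho$.
\end{cor}

\begin{proof}
Choose $\alpha>\rho_c$ and $\e>0$ with $\alpha+2\e\le\rho_1$ and $a_0:=v(\alpha)-4\e>0$. Then (i) follows from \eqref{sum} and Proposition \ref{prop:cover} with $A=2$. By Lemma \ref{lem:env}-(ii), the probability that $m_{\tau_n}<\rho_1$ somewhere in $[\tau_n,n]\times[-2n,2n]$ is at most $Cn^2e^{-c\sqrt n}$. This gives (ii). Continuity is deduced from (ii) in the Appendix.
\end{proof}

Let $\kT_n=\kT_n(\alpha,\xi,\theta,\beta)$ be the event that $m_{\tau_n}<\alpha$ at some $\lfloor\xi/\beta\rfloor$ points of $[\tau_n,n]\times[-2n,2n]$ whose times are at least $\beta n$ apart. Let $\kB_n$ be the event that no walk crosses $[0,\lfloor n^{1/4}\rfloor]$ from left to right during $[0,n]$. The next two propositions are Steps 2 and 3.

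\begin{prop}\label{prop:loc}
Let $0<b<v$, $0<\xi<1-b/v$, $\alpha\in(\rho_c,\rho)$ and $A>0$. There is $\theta>0$ such that for every $\beta\in(0,\xi)$ and all large $n$,
\[
\pp(X_n\le bn)\le5e^{-A\sqrt n}+\pp(\kT_n).
\]
\end{prop}

\begin{prop}\label{prop:energy}
The following hold.
\begin{itemize}
\item[(i)] For all $\alpha,\xi>0$ and $\theta\in(0,1)$,
\[
\limsup_{\beta\to0}\limsup_{n\to\infty}\frac1{\sqrt n}\log\pp(\kT_n)\le-r(\alpha)\sqrt\xi.
\]
\item[(ii)] If $p_\circ<1/2$, then $\liminf_{n\to\infty}n^{-1/2}\log\pp(\kB_n)\ge-r^*$.
\end{itemize}
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Lemma \ref{lem:r} gives $0<r_*<\infty$. For the upper bound, combine Proposition \ref{prop:loc}, with $A>r_*$, and Proposition \ref{prop:energy}-(i). Then let $\alpha\downarrow\rho_c$ and $\xi\uparrow1-b/v$.

For the lower bound we omit integer parts. Take $\e>0$ with $a<b-5\e$, and put $n_1:=(b-3\e)n/v$. Let $E$ be the event that
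\[
\max_{k\le n_1}X_k\le(b-2\e)n,\qquad X_{n_1}\ge(b-4\e)n,
\]
and that no walk crosses $[(b-5\e)n,(b-4\e)n]$ from right to left during $[0,n]$. It depends only on the sites up to $(b-2\e)n$. By \eqref{lln} and Corollary \ref{cor}-(ii), $\pp(E)\to1$.

Let $E'$ be the event $\kB_{n-n_1}$ shifted by $n_1$ in time and by $(b-\e)n$ in space. On $E\cap E'$ we have $an\le X_n\le bn$. By Lemma \ref{lem:dec},
\[
\pp(E\cap E')\ge\pp(E)\,\pp(\kB_{n-n_1})-Ce^{-cn}.
\]
Apply Proposition \ref{prop:energy}-(ii) and let $\e\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
By continuity, choose $\e$ such that $\alpha:=\rho-3\e>\rho_c$ and $v(\alpha)-4\e\ge v-\delta$. Take $G_n$ from Proposition \ref{prop:cover} with $A=1$, and set
\[
G_n':=G_n\cap\{m_{\tau_n}\ge\rho-\e\text{ on }[\tau_n,n]\times[-2n,2n]\}.
\]
This event depends only on $\eta$, and it fails with probability at most $Ce^{-c\sqrt n}$. By \eqref{sum}, Proposition \ref{prop:cover} and Theorem \ref{th2}-(ii),
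\[
\E\bigl[\1_{G_n'}P^\eta(|X_n-vn|\ge\delta n)\bigr]\le Ce^{-cn}.
\]
Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\section{Covering and localization: Proof of Propositions \ref{prop:cover} and \ref{prop:loc}}\label{sec:loc}

\subsection{Proof of Proposition \ref{prop:cover}}
Put $K:=\alpha+2\e$. A \emph{scale} is a power of two $\tau$ with $\ell^2\le\tau<\tau_n$. For each scale let
\[
\tau^+:=\min(2\tau,\tau_n),\qquad\e_\tau:=\tau^{-1/8}+(\tau/n)^{1/8}.
\]
Since $\sum_\tau\e_\tau\le C(\ell^{-1/4}+\theta^{1/8})$, we may assume that $\sum_\tau\e_\tau\le\e/6$ and $\theta\le\e/6$.

Call a point $(s,x)$ with $s\ge\tau_n$ \emph{$\tau$-bad} if
\[
m_\tau(s,x)\le(m_{\tau^+}(s,x)\wedge K)-\e_\tau.
\]
Given $\kF_{s-\tau^+}$, the mean of $m_\tau(s,x)$ is $m_{\tau^+}(s,x)$. By \eqref{heat} and Lemma \ref{lem:env}-(ii), the conditional probability that $(s,x)$ is $\tau$-bad is at most $\exp(-c\e_\tau^2\sqrt\tau)$. Here $c$ does not depend on $\ell$ or $\theta$.

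Fix a scale $\tau$, and put $h:=\max(\tau,L)$ and $N:=\lceil n/h\rceil$. A \emph{chain} is a sequence of boxes
\[
[jh,(j+1)h)\times[(i_j-7)h,(i_j+7)h],\qquad0\le j<N,
\]
with integers $i_j$ such that $i_0=0$ and $|i_{j+1}-i_j|\le1$. There are at most $3^N$ chains. A box is \emph{bad} if it contains a $\tau$-bad point.

Whether the $j$th box is bad is known at time $(j+1)h$. Given the past at time $(j-2)_+h$, it is bad with probability at most
\[
15h^2\exp(-c\e_\tau^2\sqrt\tau)\le\exp(-c\e_\tau^2\sqrt\tau/2).
\]
The inequality holds for large $\ell$ because $h\le\tau^2$ and $\e_\tau^2\sqrt\tau\ge\tau^{1/4}$. If $\e_\tau N$ boxes of a chain are bad, then a third of them have indices in one residue class modulo $3$. By successive conditioning, the probability that some chain has at least $\e_\tau N$ bad boxes is at most
\begin{equation}\label{chain}
6^N\exp(-c\e_\tau^3\sqrt\tau N/6)\le\exp(-c\e_\tau^3\sqrt\tau\,n/(12h)),
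\end{equation}
since $\e_\tau^3\sqrt\tau\ge\tau^{1/8}$ is large. For $\tau\le L$ this is exponentially small in $n$. For $\tau>L$,
\[
\e_\tau^3\sqrt\tau\,n/h\ge(n/\tau)^{1/8}\sqrt n\ge\theta^{-1/8}\sqrt n.
\]
Let $G_n$ be the event that, at every scale, every chain has fewer than $\e_\tau N$ bad boxes. Summing \eqref{chain} over at most $\log_2n$ scales gives $\pp_{\eta_0}(G_n^c)\le e^{-A\sqrt n}$, if $\theta$ is small and $n$ is large.

We now count the irregular blocks on $G_n$. At most $\e n/(3L)$ blocks start before $\tau_n$. At each scale, the chain with $i_j=\lfloor X_{jh}/h\rfloor$ contains all the test points, and each of its boxes accounts for at most $h/L$ blocks. Hence at most $2\sum_\tau\e_\tau n/L\le\e n/(3L)$ blocks have a test point that is bad at some scale.

Any other irregular block $k$ has $m_{\ell^2}\ge K-\sum_\tau\e_\tau$ at its test points, and so
\[
Q_{\ell^2}\eta_{kL}\ge\alpha+\e\ \text{ on }[X_{kL}-5L,X_{kL}+5L],\qquad\Delta_k<(v(\alpha)-\e)L.
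\]
By Lemma \ref{lem:local}-(i), this event has conditional probability at most $\e/6$ given $\kF_{kL}$, when $\ell$ is large. By comparison with a binomial variable, it occurs for more than $\e n/(3L)$ blocks with probability at most $e^{-cn}$. \qed

\subsection{Proof of Proposition \ref{prop:loc}}
For small $\e>0$ put
\[
\alpha_1:=(\rho_c+\alpha)/2,\qquad\alpha_2:=\rho-3\e,\qquad v_i:=v(\alpha_i)-\e.
\]
By the continuity of $v(\cdot)$ at $\rho$, we can fix $\e$ so that $\alpha_1+2\e\le\alpha$, $\alpha_2>\rho_c$, both $v_i$ are positive, and
\[
\xi':=1-\frac{b+5\e}{v_2}-\frac{5\e}{v_1}>\xi.
\]
Choose $\ell$ and $\theta$ so that Proposition \ref{prop:cover} applies to both $\alpha_1$ and $\alpha_2$. Call a block \emph{exceptional} if it is $(\alpha_1,\e)$-irregular or $(\alpha_2,\e)$-irregular. Outside an event of probability $4e^{-A\sqrt n}$, the exceptional blocks have total duration at most $2\e n$.

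A point of $[\tau_n,n]\times[-2n,2n]$ is \emph{light} if $m_{\tau_n}<\rho-\e$ there, and is a \emph{trap} if $m_{\tau_n}<\alpha$ there. Fix an integer $M$, and consider $M$ points whose positions are at least $n^{2/3}$ apart. By Lemma \ref{lem:env}-(iii) with $u_i=1$ and \eqref{heat}, for large $n$ they are all light with probability at most $\exp(-c\e^2M\sqrt{\tau_n})$. There are at most $(5n^2)^M$ choices of the points. So if $M$ is large, then outside an event of probability $e^{-A\sqrt n}$, the positions of all light points are covered by $M$ intervals of length $2n^{2/3}$.

We work outside these two events, assume $X_n\le bn$, and show that $\kT_n$ occurs. Choose an $n^{-2/3}$-Lipschitz function $\chi:\R\to[0,1]$ that equals $1$ within distance $5L$ of the $M$ intervals and satisfies $\int\chi\le Cn^{2/3}$. Put $\chi_k:=\chi(X_{kL})$. The product $\chi_k\Delta_k$ differs from the integral of $\chi$ from $X_{kL}$ to $X_{(k+1)L}$ by at most $L^2n^{-2/3}$. Hence, over any run of consecutive blocks,
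\begin{equation}\label{tel}
\Bigl|\sum_k\chi_k\Delta_k\Bigr|\le Cn^{2/3}.
\end{equation}

A non-exceptional block with $\chi_k<1$ has no light test point, so $\Delta_k\ge v_2L$. By \eqref{tel},
\[
bn\ge\sum_k(1-\chi_k)\Delta_k-o(n)\ge v_2\Bigl(n-L\sum_k\chi_k\Bigr)-5\e n.
\]
Thus $L\sum_k\chi_k\ge(1-(b+5\e)/v_2)n$.

Group the blocks into \emph{windows} of $\lfloor n^{5/6}\rfloor$ consecutive blocks, the last window possibly shorter. If a window contains the time of no trap, all its non-exceptional blocks have $\Delta_k\ge v_1L$. Applying \eqref{tel} to each such window and summing, we get
\[
v_1L\sum_{k\text{ in trap-free windows}}\chi_k\le4\e n+O(n^{5/6})\le5\e n.
\]
The remaining windows therefore have total duration at least $\xi'n$.

Select the earliest trap, then the earliest trap at least $\beta n$ later, and so on. If $k$ traps are selected, the remaining windows are covered by $k$ time intervals of length $\beta n+2Ln^{5/6}$. Since $\xi'>\xi$, this forces $k\ge\xi/\beta$ for large $n$. \qed

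\section{The Brownian energy: Proof of Proposition \ref{prop:energy}}\label{sec:energy}

\subsection{Proof of Proposition \ref{prop:energy}-(i)}
Let $k:=\lfloor\xi/\beta\rfloor$. The points $(s_i,x_i)_{i\le k}$ in the definition of $\kT_n$ can be chosen in polynomially many ways. It therefore suffices to bound the probability for a fixed choice, uniformly. Order the points by time.

Take a non-negative step function $\lambda$ on $[0,\xi]$ and put $\lambda_i:=\beta\lambda(i\beta)$. By Chebyshev's inequality and Lemma \ref{lem:env}-(i),
\[
\log\pp\bigl(m_{\tau_n}(s_i,x_i)<\alpha\ \ \forall i\bigr)\le\alpha\sqrt n\sum_i\lambda_i-\rho Z,
\]
where
\[
Z:=\sum_xE_x\Bigl[1-\exp\Bigl(-\sum_i\lambda_i\sqrt n\,q_{\tau_n}(S_{s_i-\tau_n}-x_i)\Bigr)\Bigr].
\]
Split each increment of $S$ between consecutive times into an increment of duration $\lfloor\beta n\rfloor$ and an independent remainder. Conditioning on the remainders only shifts the points $x_i$. Since counting measure is invariant for $S$, it is enough to bound $Z$ from below when the times $s_i-\tau_n$ are replaced by $i\lfloor\beta n\rfloor$, uniformly over $(x_i)\in\Z^k$.

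Let $\varphi$ be the centred Gaussian density with variance $\nu\theta$, and define
\[
\Phi(z):=\int_\R\Bigl(1-e^{-\sum_i\lambda_i\varphi(x+z_i)}\Bigr)\dd x,\qquad z\in\R^k.
\]
The local limit theorem gives $\sum_x|\sqrt n\,q_{\tau_n}(x)-\varphi(x/\sqrt n)|=o(\sqrt n)$. The translates of $\Phi$ are uniformly bounded and uniformly Lipschitz, so the central limit theorem holds uniformly over them. Consequently, uniformly in $(x_i)$,
\[
\frac Z{\sqrt n}=\int\Bigl(1-e^{-\sum_i\lambda_i\varphi(B_{i\beta}-x_i/\sqrt n)}\Bigr)\dd\bW+o(1).
\]
By Lemma \ref{lem:pascal}, the integral is smallest when all $x_i=0$. By Fatou's lemma, its lower limit as $\beta\to0$ is then at least
\[
\int\Bigl(1-e^{-\int_0^\xi\lambda(t)\varphi(B_t)\,\dd t}\Bigr)\dd\bW\ge\int\Bigl(1-e^{-\int_0^\xi\lambda(t)\,\dd\Lambda_t}\Bigr)\dd\bW.
\]
For this inequality, use the occupation formula to write the first exponent as an average, with weight $\varphi(y)\,\dd y$, of integrals against the local time at $y$. Then apply Jensen's inequality and the translation invariance of $\bW$.

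Finally, $\sum_i\lambda_i\to\int_0^\xi\lambda$ as $\beta\to0$. We take the supremum over $\lambda$ and use Lemma \ref{lem:r}. \qed

\subsection{Proof of Proposition \ref{prop:energy}-(ii)}
Put $D:=\lfloor n^{1/4}\rfloor$.

\subsubsection{An empty interval}
Let $V$ be the event that $[0,D]$ is empty at all integer times up to $n$. On $V$, a walk in $[0,D]$ steps to the right with probability $p_\circ<1/2$. Hence $\pp(\kB_n^c\mid V)\le Cne^{-cD}\to0$.

Let $\mu_n$ be the sum over $x$ of the $P_x$-probability that $S$ is in $[0,D]$ at one of these times. It is at most $D+1$ plus the mean range of $S$, so $\mu_n\le(\sqrt{8\nu/\pi}+o(1))\sqrt n$.

For the exclusion process, let $R$ be the number of stirring lines that are in $[0,D]$ at one of these times. Then $\E R=\mu_n$, and Jensen's inequality gives $\pp(V)=\E(1-\rho)^R\ge(1-\rho)^{\mu_n}$. This proves the claim in that case.

For the Poisson cloud, $\pp(V)=e^{-\rho\mu_n}$. By Lemma \ref{lem:r} this proves the claim when $\rho_c=0$.

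\subsubsection{A thinned cloud}
It remains to treat the Poisson cloud with $\rho_c>0$. Fix $0<\alpha<\alpha'<\rho_c$ and $\delta>0$, and put $H(w):=w\log w-w+1$.

\smallskip
\noindent\textbf{Step (1).} We show that for some $c>0$ and all large $t$,
\begin{equation}\label{sub}
\pp^{\alpha'}(X_t\ge0)\le e^{-t^c}.
\end{equation}
Choose $\alpha''<\rho_c$ and $\e>0$ with $\alpha'+2\e<\alpha''$ and $v(\alpha'')+\e<0$. Let $\ell:=\lfloor t^{1/8}\rfloor$. By Lemma \ref{lem:env}-(ii), outside an event of probability $Ct^2e^{-c\ell}$, we have $Q_{\ell^2}\eta_s(x)\le\alpha''-\e$ for all $s\le t$ and $|x|\le2t$. Apply Lemma \ref{lem:local}-(ii) successively to the blocks of length $\ell^4$ in $[0,t]$. There are at least $\lfloor\sqrt t\rfloor$ of them, so a binomial tail bound gives \eqref{sub}.

\smallskip
\noindent\textbf{Step (2).} We construct a function $w$ of continuous paths, with values in $(0,1]$, with the following properties. It is Lipschitz for the uniform norm on the time interval $[-1,2]$. It equals $1$ on paths that avoid $[-2,2]$ during that time. Finally,
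\begin{equation}\label{tilt}
\rho\int H(w)\,\dd\bW\le r(\alpha)+\delta,\qquad\sup_{0\le t\le1}\rho\,\bW[w\mid B_t=0]<\alpha'.
\end{equation}

Take a large integer $j$. Divide $[0,1+1/j]$ into intervals $I_i$ of length $j^{-2}$. Maximize the functional in \eqref{defr}, on this time interval, over the functions $\lambda\ge0$ that are constant on each $I_i$. A maximizer exists because the first term is bounded and $\alpha>0$. Put $w_0:=\exp(-\int\lambda\,\dd\Lambda)$. The first-order conditions read
\[
\rho\int w_0\Bigl(\int_{I_i}\dd\Lambda\Bigr)\dd\bW\le\alpha j^{-2},
\]
with equality if $\lambda>0$ on $I_i$. Therefore
\[
\rho\int H(w_0)\,\dd\bW=\rho\int(1-w_0)\,\dd\bW-\alpha\int\lambda\le r(\alpha)\sqrt{1+1/j}.
\]

Let $\phi$ be a Lipschitz probability density supported in $[-1,1]$, and put
\[
w_1:=\exp\Bigl(-\int\lambda(t)\phi(B_t)\,\dd t\Bigr).
\]
As the support of $\phi$ shrinks to $\{0\}$, the variable $\int_{I_i}\phi(B_t)\,\dd t$ tends to $\int_{I_i}\dd\Lambda$ almost everywhere. It also converges in $L^1(\bW)$, since both have integral $j^{-2}$. All these variables vanish outside a fixed set of finite measure. So we can choose $\phi$ such that, for all $i$,
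\begin{gather*}
\rho\int H(w_1)\,\dd\bW\le r(\alpha)\sqrt{1+1/j}+1/j,\\
\rho\int_{I_i}\Bigl(\int w_1\phi(B_s)\,\dd\bW\Bigr)\dd s\le(\alpha+1/j)j^{-2}.
\end{gather*}

Now average over shifts:
\[
w(B):=j\int_0^{1/j}\int_\R w_1(y+B_{\cdot-s})\,\phi(y)\,\dd y\,\dd s.
\]
Since $H$ is convex and $\bW$ is invariant under space-time shifts, $\int H(w)\,\dd\bW\le\int H(w_1)\,\dd\bW$. For $t\in[0,1]$, the interval $[t,t+1/j]$ is covered by at most $j+1$ of the $I_i$. Hence
\[
\rho\,\bW[w\mid B_t=0]=\rho j\int_t^{t+1/j}\Bigl(\int w_1\phi(B_s)\,\dd\bW\Bigr)\dd s\le(\alpha+1/j)(1+1/j).
\]
For large $j$ we obtain \eqref{tilt}.

\smallskip
\noindent\textbf{Step (3).} The cloud, extended to negative times, is a Poisson process of trajectories with intensity $\rho\bS$. Here $\bS$ is the law of the two-sided lazy walk with $S_0$ distributed according to counting measure. Let $w_n(S)$ be $w$ evaluated at the linear interpolation of $t\mapsto S_{nt}/\sqrt n$. Let $\mathbb Q$ be the law of the model when the intensity is $\rho w_n\bS$. By Donsker's theorem and \eqref{heat}, the relative entropy of $\mathbb Q$ with respect to $\pp$ is
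\[
\mathrm{Ent}_n:=\rho\int H(w_n)\,\dd\bS\le(r(\alpha)+\delta+o(1))\sqrt n.
\]

Fix $0\le s\le n$, and consider the restrictions to $[s,s+D]$ of the trajectories with $|S_s|\le2D$. They determine the environment in $[s,s+D]\times[-D,D]$. Under $\mathbb Q$ they form a Poisson process. Its intensity, relative to that for the cloud of density one, is $\rho\,\bS[w_n\mid S|_{[s,s+D]}]$.

Each restriction stays within $3D=o(\sqrt n)$ of the origin, and the remaining increments are independent of it. So if $s/n\to t$, the conditioned and rescaled trajectory converges in law to a Brownian motion with $B_t=0$. By \eqref{tilt}, for large $n$ the relative intensity is at most $\alpha'$, for all $s\le n$ and all restrictions. In this box the environment is thus dominated by the cloud of density $\alpha'$.

If a left-to-right crossing of $[0,D]$ starts at $(s,0)$, then the walk from $(s,0)$ is non-negative after $D$ steps. Monotonicity and \eqref{sub} give $\mathbb Q(\kB_n^c)\le(n+1)e^{-D^c}\to0$. By the entropy inequality,
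\[
\log\pp(\kB_n)\ge-\frac{\mathrm{Ent}_n+\log2}{\mathbb Q(\kB_n)}\ge-(r(\alpha)+\delta+o(1))\sqrt n.
\]
Let $\delta\to0$ and $\alpha\uparrow\rho_c$. \qed

\section{The exponential regime: Proof of Theorem \ref{th2}}\label{sec:exp}

\subsection{Proof of Theorem \ref{th2}-(i)}
Fix $\rho_1\in(\rho_c,\rho)$, and take $\theta,L,n_0$ from Corollary \ref{cor}. Let $T\ge\max(5n_0,36L^2,10/\theta,100)$ be a large constant, to be chosen at the end. Until then, no constant depends on $T$.

A \emph{descent} is a time interval $J=[s,s']$ such that $X_{s'}\le X_t\le X_s$ for all $t\in J$. Its \emph{range} is $[X_{s'},X_s]$ and its \emph{width} is $X_s-X_{s'}$. Its \emph{weight} is $\omega(J):=\sqrt{|J|}$, where $|J|=s'-s$. A descent is \emph{admissible} if $|J|\ge T$ and its width is at least $\omega(J)$.

By Corollary \ref{cor}-(ii), the walk visits $-n$ after time $n^2$ with probability at most $\sum_{k>n^2}Ce^{-c\sqrt k}\le Ce^{-c'n}$. If it visits $-n$ by time $n^2$ and $n\ge T$, then there is an admissible descent in $[0,n^2]$ with range $[-n,0]$. It therefore suffices to prove that a given time interval is such a descent with probability at most $e^{-cn}$.

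\subsubsection{Construction of the covering}
Let $J=[s,s']$ be an admissible descent. We call it \emph{red} if there are $\tau,t,x$ such that
\begin{equation}\label{red}
\lfloor\theta|J|/5\rfloor\le\tau\le\theta|J|,\qquad s+\tau\le t\le s',\qquad m_\tau(t,x)<\rho_1,
\end{equation}
and $x$ is within distance $6L$ of the range of $J$. We define two \emph{cut points} $y\le y'$ in the range as follows.
\begin{itemize}
\item If $J$ is red, choose one such triple $(\tau,t,x)$. Choose an integer interval $[y,y']$ of length $\lfloor\omega(J)\rfloor$ that lies in the range and is within distance $6L$ of $x$. We call it the \emph{shadow} of $J$.
\item If $J$ is not red, put $y=y':=X_{\lfloor(s+s')/2\rfloor}$.
\end{itemize}
Cut $J$ at its first visit to $y'$ and at its last visit to $y$. This gives three consecutive intervals $J',J^\circ,J''$. Both $J'$ and $J''$ are descents shorter than $J$. Those of the two that are admissible are the \emph{children} of $J$.

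Suppose that $J$ is not red. We call it \emph{blue} if one of $J',J^\circ,J''$ has length at least $|J|/5$ and is not a child. We choose one such interval as the \emph{witness} of $J$. Otherwise we call $J$ \emph{white}.

Starting from an admissible descent with range $[-n,0]$ and iterating, we obtain a finite tree. Let $\Sigma$ be the total weight of its nodes. We claim that
\begin{equation}\label{weights}
\Sigma\ge\frac n{3\sqrt T},\qquad\sum_{J\text{ red or blue}}\omega(J)\ge\frac\Sigma{16}.
\end{equation}

If $J'$ or $J''$ is not admissible, its width is at most $\max(T,\omega(J))\le\sqrt T\omega(J)$. So the width of $J$ exceeds the total width of its children by at most $3\sqrt T\omega(J)$. Summing over the tree gives the first bound.

If $J$ is white, then $|J^\circ|<|J|/5$, while $|J'|,|J''|\le(|J|+1)/2$. Thus $|J'|,|J''|\ge0.29|J|$, and so both are children. Their weights add up to at least $\frac{16}{15}\omega(J)$. Summing over the white nodes shows that their total weight is at most $\frac{15}{16}\Sigma$. This is the second bound.

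\subsubsection{The cost of a covering}
An \emph{outcome} is a possible value of the tree together with all the data above: time intervals, ranges, colours, cut points, cut times, triples and witnesses. We show that there is $c_1>0$ such that each outcome has probability at most $e^{-c_1\Sigma}$. By \eqref{weights}, either its blue nodes or its red nodes have total weight at least $\Sigma/32$.

\smallskip
\noindent\textbf{Blue nodes.} The displacement of $X$ over a witness is non-positive. Since the node is not red, the event of Corollary \ref{cor}-(i) occurs on the witness, after shifting its starting point to the origin. The witnesses have disjoint interiors. By the Markov property, the probability of the outcome is at most $\exp(-\sum_{J\text{ blue}}\omega(J)/\sqrt5)$.

\smallskip
\noindent\textbf{Red nodes.} Enumerate them as $J_i$, with triples $(\tau_i,t_i,x_i)$, weights $\omega_i$ and shadows $I_i$. The shadows have disjoint interiors. We apply Lemma \ref{lem:env}-(iii) to the points $(t_i,x_i)$, with $u_i=|I_i|\ge\omega_i/2$ and $\e=\rho-\rho_1$. It suffices to prove that
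\begin{equation}\label{energy}
\sum_{i,j}|I_i||I_j|\,q_{t_{ij}}(x_i-x_j)\le C\Sigma.
\end{equation}
By \eqref{heat} and \eqref{red}, the diagonal term of index $i$ is at most $C\omega_i$.

Let $i\ne j$, and let $J$ be the last common ancestor of $J_i$ and $J_j$, which may be one of them. By \eqref{red},
\[
c(\omega_i+\omega_j)^2\le t_{ij}\le3|J|.
\]
For real $z\in I_i$ and $z'\in I_j$ we have $|z-z'|\le|x_i-x_j|+2(\omega_i+\omega_j)$, because $6L\le\sqrt T$. Hence \eqref{heat} gives
\[
q_{t_{ij}}(x_i-x_j)\le\frac C{\sqrt{t_{ij}}}\,e^{-|z-z'|/\sqrt{t_{ij}}}\le\frac C{|z-z'|}\,e^{-|z-z'|/(4\omega(J))}.
\]
The shadows $I_i$ and $I_j$ lie on opposite sides of one of the cut points of $J$. So all the pairs with last common ancestor $J$ together contribute at most
\[
C\iint_{z<0<z'}\frac{e^{-(z'-z)/(4\omega(J))}}{z'-z}\,\dd z\,\dd z'=4C\omega(J).
\]
Summing over $J$ proves \eqref{energy}.

\subsubsection{Summation over the coverings}
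Given the time interval $J$ and the range of a node, there are at most $C|J|^6$ choices for its other data. These data determine the time intervals and ranges of its children. Choose $T$ so large that $Ct^6e^{-c_1\sqrt t/2}\le1$ for all $t\ge T$. By induction on $|J|$, the sum of $e^{-c_1\Sigma/2}$ over all outcomes with a given root interval and range is at most $1$.

By \eqref{weights}, a given time interval is therefore an admissible descent with range $[-n,0]$ with probability at most
\[
\sum_{\text{outcomes}}e^{-c_1\Sigma}\le\exp\Bigl(-\frac{c_1n}{6\sqrt T}\Bigr).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th2}-(ii)}
By continuity, choose $\e>0$ such that $v':=v(\rho+2\e)+\e<b$, and put $\delta:=(b-v')/3$. We use blocks of length $L=\ell^4$, where $\ell$ is a large constant.

Call block $k$ a \emph{record} if the sequence $j\mapsto X_{jL}-v'jL$ reaches a new strict maximum at $j=k+1$. This sequence has increments at most $L$. So for large $n$, the event $X_n\ge bn$ forces at least $2\delta n/L$ records. Each record has $\Delta_k>v'L$.

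By Lemma \ref{lem:local}-(ii) and a binomial bound, outside an event of probability $e^{-cn}$, at most $\delta n/L$ blocks satisfy both $\Delta_k>v'L$ and $Q_{\ell^2}\eta_{kL}\le\rho+\e$ on $[X_{kL}-5L,X_{kL}+5L]$. Thus for at least $\delta n/L$ records $k$ there is a site within $6L$ of $X_{(k+1)L}$ at which $Q_{\ell^2}\eta_{kL}>\rho+\e$.

Two records $k<k'$ satisfy $X_{(k'+1)L}-X_{(k+1)L}>v'(k'-k)L$. Keeping every $\lceil24/v'\rceil$th of the records just found, we obtain $N=\lfloor\delta'n/L\rfloor$ points $(t_i,x_i)\in[0,n]\times[-2n,2n]$, where $\delta'>0$ does not depend on $\ell$. The $t_i$ are increasing multiples of $L$, and
\begin{equation}\label{cone}
x_j-x_i\ge v'(t_j-t_i)/2\quad\text{for }i<j,\qquad Q_{\ell^2}\eta_{t_i}(x_i)>\rho+\e.
\end{equation}
Both coordinates are increasing, so there are at most $\binom{n+1}N\binom{4n+1}N\le(CL)^{2N}$ possible sequences, with $C$ independent of $\ell$.

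Fix one sequence. For a small $\lambda>0$ let
\[
f_i(x):=\lambda\ell\,q_{\ell^2}(x-x_i)\1\{|x-x_i|\le\ell^2\},\qquad\text{so that}\quad0\le f_i\le C\lambda\le1.
\]
The truncation has no effect for the Poisson cloud. For the exclusion process it changes $Q_{\ell^2}\eta_{t_i}(x_i)$ by $o(1)$ as $\ell\to\infty$. So \eqref{cone} implies $\langle f_i,\eta_{t_i}\rangle\ge\lambda\ell(\rho+\e/2)$.

Suppose that a free particle is in the support of $f_i$ at time $t_i$. The probability that it is in the support of $f_j$ at time $t_j$ for some $j>i$ is at most
\[
\kappa_\ell:=\sum_{k\ge1}P_0(S_{kL}\ge v'kL/2-2\ell^2),
\]
which tends to $0$ as $\ell\to\infty$ by \eqref{heat}. By the Markov property, the conditional mean of $\exp(\sum_{j>i}f_j(S_{t_j}))$ is at most $\sum_{h\ge0}(e\kappa_\ell)^h=1+o(1)$. With $F=\sum_if_i(S_{t_i})$, the identity
\[
e^F-1=\sum_i\bigl(e^{f_i(S_{t_i})}-1\bigr)\exp\Bigl(\sum_{j>i}f_j(S_{t_j})\Bigr)
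\]
now gives $\sum_xE_x[e^F-1]\le(1+C\lambda+o(1))\lambda\ell N$.

Fix $\lambda$ small. By Lemma \ref{lem:env}-(i) and Chebyshev's inequality, for large $\ell$ the event \eqref{cone} has probability at most $\exp(-\lambda\e\ell N/4)$. If $\ell$ is large enough, then $(CL)^{2N}\exp(-\lambda\e\ell N/4)\le e^{-N}$, which is exponentially small in $n$. \qed

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{lem:local}]
Let $\eta'$ be a stationary environment of density $\alpha$. By Lemma \ref{lem:env}-(ii), with probability $1-o(1)$ we have $|Q_{\ell^2}\eta_0'-\alpha|\le\e/2$ on $[-5L,5L]$. We condition on such an $\eta_0'$. Put $(\zeta^-,\zeta^+):=(\eta',\eta)$ in case (i) and $(\zeta^-,\zeta^+):=(\eta,\eta')$ in case (ii). There is then a constant $\gamma$ such that
\[
Q_{\ell^2}\zeta_0^-\le\gamma,\qquad Q_{\ell^2}\zeta_0^+\ge\gamma+\e/2\qquad\text{on }[-5L,5L].
\]
Delete the particles of $\zeta_0^-$ outside $[-3L,3L]$. For the Poisson cloud this does not change $\zeta^-$ on $[0,L]\times[-L,L]$. For the exclusion process it does so with probability $o(1)$, by \eqref{heat}. Summing the bound on $Q_{\ell^2}\zeta_0^-$ shows that $\zeta^-$ now has at most $CL$ particles.

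Tile $\Z$ by intervals of $\ell$ sites. For $1\le j\le\ell$, let $E_j$ be the event that at time $j\ell^2$ each tile holds at least as many particles of $\zeta^+$ as of $\zeta^-$. For a tile meeting $[-4L,4L]$, the semigroup property and \eqref{heat} show that the two mean counts are at least $(\gamma+\e/2-o(1))\ell$ and at most $(\gamma+o(1))\ell$. With probability $1-o(1)$, no particle of $\zeta^-$ reaches any other tile by time $\ell^3$. By Lemma \ref{lem:env}-(ii), under any coupling all the $E_j$ hold with probability $1-o(1)$.

We couple the two systems as follows. At each site, match as many particles of the two systems as possible, and call the rest \emph{excess} particles.
\begin{itemize}
\item In the Poisson cloud, matched particles move together and excess particles move independently.
\item In the exclusion process, each edge rings at rate $\nu$ and a fair coin is tossed. Both systems exchange the contents of the edge on heads, with one exception. If the edge carries an excess particle of each system, then $\zeta^-$ exchanges on tails instead.
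\end{itemize}
No excess particle is ever created. Two excess particles of opposite types disappear when they share a site in the first case, and when they share a ringing edge in the second.

Let $N_j$ be the number of excess particles of $\zeta^-$ at time $j\ell^2$. On $E_j$ we can pair each of them with its own excess particle of $\zeta^+$ in the same tile. Two free walks, or two stirring lines, that start within distance $\ell$ meet in the above sense within time $\ell^2$ with probability at least $c$. If they do, at least one member of the pair disappears. Each disappearance involves at most two pairs. So on $E_j$ the conditional mean of $N_{j+1}$ is at most $(1-c/2)N_j$.

It follows that $N_\ell>0$ has probability at most $CL(1-c/2)^{\ell-1}+o(1)=o(1)$. With probability $1-o(1)$ we therefore have $\zeta_t^-\le\zeta_t^+$ for all $t\ge\ell^3$.

In case (i), monotonicity now bounds $X_L$ from below by the position of the walk in $\eta'$ started at $(\ell^3,-\ell^3)$. In case (ii) it bounds $X_L$ from above by that of the walk started at $(\ell^3,\ell^3)$. All these walks stay in $[-L,L]$ up to time $L$. Since $\ell^3=o(L)$, the lemma follows from \eqref{lln}.
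\end{proof}

\begin{proof}[\bf Proof of the continuity in Corollary \ref{cor}]
Take a compact interval of densities above $\rho_c$ that contains $\rho$ in its interior. By monotonicity, the bound of Corollary \ref{cor}-(ii) at its left endpoint holds on the whole interval. All estimates below are uniform on it.

Put $g:=\lceil n^{2/3}\rceil$, $h:=\lceil4g/a_0\rceil$ and $M:=\max_{k\le n}X_k$. Outside an event of probability $O(n^{-2})$, every walk started in $[0,3n]\times[-3n,3n]$ gains at least $a_0k$ in its first $k$ steps, for all $k\ge g$. None of these walks then falls $g$ below its starting point, and
\[
M-g\le X_n\le M,\qquad M+3g\le X_{n+h}\le M+h.
\]
So $X_{2n+h}$ lies between the positions, after $n$ steps, of two walks started at points $(n+h,M+y)$. Here $y\in\{2g,2g+1\}$ for the first walk and $y\in\{h,h+1\}$ for the second, chosen so that the parity is that of $X$.

Stop each of the two walks if it falls $g$ below its starting point. The event $\{M=x\}$ depends only on the sites up to $x$. The stopped walk from $(n+h,x+y)$ depends only on the sites from $x+g$ on. By Lemma \ref{lem:dec}, summed over $0\le x\le n$, each of the two walks has mean displacement $\E X_n+O(1)$. Consequently,
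\[
|\E X_{2n}-2\E X_n|\le Cn^{2/3}.
\]
Thus $2^{-k}\E X_{2^k}$ converges uniformly in the density, and by \eqref{lln} its limit is $v(\cdot)$.

Each $\E X_n$ is continuous in the density. Indeed, monotonically coupled environments of densities $\rho'$ and $\rho''$ differ at some integer point of $[0,n]\times[-n,n]$ with probability at most $Cn^2|\rho'-\rho''|$. Hence $v(\cdot)$ is continuous on the interval.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHR} L.~Avena, F.~den Hollander and F.~Redig. Large deviation principle for one-dimensional random walk in dynamic random environment: attractive spin-flips and simple symmetric exclusion. \emph{Markov Process. Related Fields} 16 (2010). arXiv:0911.5629.
\bibitem{BT} R.~Baldasso and A.~Teixeira. How can a clairvoyant particle escape the exclusion process? \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
\bibitem{CKN} V.~H.~Can, N.~Kubota and S.~Nakajima. Upper tail large deviation for the one-dimensional frog model. arXiv:2312.02745.
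\bibitem{CKN2} V.~H.~Can, N.~Kubota and S.~Nakajima. Upper tail large deviation for the first passage time in the frog model on $\Z^d$ with $d\ge2$. arXiv:2610.14678.
\bibitem{CGZ} F.~Comets, N.~Gantert and O.~Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118 (2000).
\bibitem{CKR} G.~Conchon-Kerjan, D.~Kious and P.-F.~Rodriguez. Sharp threshold for the ballisticity of the random walk on the exclusion process. arXiv:2409.02096.
\bibitem{CG} J.~T.~Cox and D.~Griffeath. Large deviations for Poisson systems of independent random walks. \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984).
\bibitem{DPZ} A.~Dembo, Y.~Peres and O.~Zeitouni. Tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 181 (1996).
\bibitem{DGRS} A.~Drewitz, J.~G\"artner, A.~F.~Ram\'irez and R.~Sun. Survival probability of a random walk among a Poisson system of moving traps. In \emph{Probability in Complex Physical Systems}, Springer, 2012.
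\bibitem{GZ} N.~Gantert and O.~Zeitouni. Quenched sub-exponential tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 194 (1998).
\bibitem{HHSST} M.~R.~Hil\'ario, F.~den Hollander, V.~Sidoravicius, R.~S.~dos Santos and A.~Teixeira. Random walk on random walks. \emph{Electron. J. Probab.} 20 (2015). arXiv:1401.4498.
\bibitem{HKT} M.~R.~Hil\'ario, D.~Kious and A.~Teixeira. Random walk on the simple symmetric exclusion process. \emph{Comm. Math. Phys.} 379 (2020). arXiv:1906.03167.
\bibitem{HS} F.~Huveneers and F.~Simenhaus. Random walk driven by the simple exclusion process. \emph{Electron. J. Probab.} 20 (2015). arXiv:1404.4187.
\bibitem{KS} H.~Kesten and V.~Sidoravicius. The spread of a rumor or infection in a moving population. \emph{Ann. Probab.} 33 (2005).
\bibitem{La} C.~Landim. Occupation time large deviations for the symmetric simple exclusion process. \emph{Ann. Probab.} 20 (1992).
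\bibitem{Li} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{PS} Y.~Peres and P.~Sousi. An isoperimetric inequality for the Wiener sausage. \emph{Geom. Funct. Anal.} 22 (2012).
\end{thebibliography}

\end{document}
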